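\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}
\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title{Optimal Uniform Convergence of\\ Linear Discrete Conformal Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the discrete conformal maps of Dym, Lipman and Slutsky, which approximate the Riemann mapping from a polygon to a triangle by solving one linear system. Their uniform convergence was known for two target shapes, on triangulations that are both regular and Delaunay, and without a rate. We prove it for every target triangle, on triangulations that are regular \emph{or} Delaunay. The error is $O(h^{\alpha/2\pi})$, where $h$ is the normalized mesh size and $\alpha$ is the smallest angle of the target. The exponent is optimal, and the constant is independent of the polygon, so convergence extends to all Jordan domains. On a fixed polygon the maximum angle condition suffices, whereas with no angle condition the maps can converge in $H^1$ and still be unbounded. We also show that the guarantee of bijectivity on Delaunay triangulations holds exactly for the non-obtuse targets.
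\end{abstract}

\section{Introduction}

By the theorems of Riemann and Carath\'eodory, a Jordan domain $\Omega$ with three marked boundary points has a unique conformal map $\Phi$ onto a given triangle $\T$ that sends the marked points to the corners. A discrete conformal map is a substitute for $\Phi$ defined on a triangulation. The basic test of such a substitute is whether, and how fast, it approaches $\Phi$ as the maximal edge length $h$ tends to zero.

Dym, Lipman and Slutsky \cite{DLS} discovered that, for Lipschitz $\Omega$, the map $\Phi$ minimizes the Dirichlet energy when the three boundary arcs are free to slide on the lines that support the sides of $\T$. The piecewise-linear minimizer $\Psi$ of this problem solves a sparse linear system. They proved that $\Psi\to\Phi$ in $H^1$ for regular triangulations of a fixed polygon. For uniform convergence they assumed in addition that the triangulations are 3-connected and Delaunay, and that $\T$ is equilateral or right isosceles.

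In this paper we remove these additional assumptions and find the rate. If $\alpha$ is the smallest angle of $\T$, and $d$ is the distance from $\partial\Omega$ to the pre-image of the centroid of $\T$, then
$$\norm{\nabla(\Psi-\Phi)}_{L^2(\Omega)}+\norm{\Psi-\Phi}_{L^\infty(\Omega)}\le C\,(h/d)^{\alpha/2\pi}$$
once $h/d$ is small. This holds for all regular triangulations, however strongly graded, and for all Delaunay triangulations, however thin their faces. The constant does not depend on the polygon and the exponent cannot be increased. It is natural to hope that $H^1$ convergence implies uniform convergence for arbitrary triangulations of a fixed polygon. We prove this when the angles stay away from $\pi$, and disprove it in general.

The uniform convergence proof in \cite{DLS} rests on the injectivity of $\Psi$ and on the discrete maximum principle, and both can fail in our setting. We replace them by a weak maximum principle. It comes from the observation that, in the plane, a function that is affine on a segment has its oscillation there bounded by its Dirichlet norm, whatever the length of the segment.

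As an illustration, consider the Koch snowflake, the motivating example of \cite{DLS}. It is not a Lipschitz domain, so the theorems of that paper do not cover it. Triangulate its $n$-th polygon by equilateral triangles of side $3^{-n}$. Our results show that the discrete maps are within $C3^{-n\alpha/2\pi}$ of the Riemann mappings of these polygons, and that they converge uniformly to the Riemann mapping of the snowflake.

\section{Related work}

The closest work is \cite{DLS}, whose arXiv numbering we follow. Its bijectivity statement comes from the orbifold Tutte embeddings of Aigerman and Lipman \cite{AL}, which require a target that tiles the plane by reflection. Non-linear methods based on the conformal energy are analyzed in \cite{Hu,ZT}.

Among other non-linear notions, circle packings converge on compact subsets \cite{RS}, and maps to an equilateral triangle defined by vertex scaling converge along suitable approximations of a Jordan domain \cite{LSW}. Lin and Liu \cite{LL} recently proved uniform convergence of the canonical vertex-scaling maps on the closed triangle, for all equilateral approximations and without a rate. Corollary \ref{cor} gives the corresponding conclusion for the linear method.

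On orthodiagonal maps, which include Delaunay triangulations, the discrete Dirichlet problem converges with no regularity assumption \cite{GJN}. The rate is sharp for smooth solutions \cite{BG}, and Pechersky \cite{Pe} obtained a polynomial, non-sharp rate in arbitrary bounded simply connected domains. The associated rectangle tilings converge to conformal maps on compact subsets \cite{BP}. These works rely on positive edge weights.

In finite element theory, Schatz \cite{Sch} proved a weak maximum principle for quasi-uniform meshes, and Diening, Scharle and S\"uli \cite{DSS} developed a discrete De Giorgi iteration for regular meshes under a non-obtuseness condition. Lemma \ref{lem:max} combines De Giorgi's truncations with Widman's hole-filling \cite{Wi}. We also use the Courant--Lebesgue argument, and duality with a regularized logarithm in the tradition of \cite{Sco}. The roles of the maximum angle and the circumradius in interpolation are explained in \cite{BA,KT}. Degenerate meshes are known to cause divergence in $H^1$ \cite{Os}, and anisotropic ones to lower the order of uniform convergence \cite{Ko}. In our counterexample $H^1$ convergence holds and boundedness fails.

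\section{The variational principle and its discretization}

We identify $\Real^2$ with $\mathbb C$. Let $\T$ be an open triangle of diameter $1$, with positively ordered corners $c_1,c_2,c_3$ and smallest angle $\alpha$. Its side $S_i=[c_i,c_{i+1}]$ lies on the line $\ell_i$ and has outer unit normal $n_i$. Let $\Omega$ be a bounded Jordan domain with positively ordered points $p_1,p_2,p_3\in\partial\Omega$, and let $\Gamma_i$ be the closed arc from $p_i$ to $p_{i+1}$. The Riemann mapping is the homeomorphism $\Phi:\bar\Omega\to\bar\T$ that is conformal in $\Omega$ and has $\Phi(p_i)=c_i$. We write
$$\ip{X,Y}=\int_\Omega\nabla X:\nabla Y,\qquad E_D(X)=\tfrac12\ip{X,X}.$$

\begin{definition}
The set $\C^*$ of admissible maps consists of all $X\in H^1(\Omega,\Real^2)\cap C(\bar\Omega,\Real^2)$ with $X(\Gamma_i)\subset\ell_i$ for $i=1,2,3$. A variation is a difference of two admissible maps.
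\end{definition}

For Lipschitz $\Omega$, the $H^1$ closure of $\C^*$ is the class used in \cite{DLS}, by Lemma 5 there. Our starting point is that their tightness theorem needs no regularity of the boundary.

\begin{theorem}\label{thm:tight}
For every bounded Jordan domain and every $X\in\C^*$,
$$E_D(X)=|\T|+E_D(X-\Phi).$$
In particular, $\Phi$ is the unique minimizer of $E_D$ in $\C^*$.
\end{theorem}

Now let $\Omega$ be a simple polygon and $\M$ a triangulation of it, with maximal edge length $h$ and with the $p_i$ among its vertices. The \emph{discrete conformal map} $\Psi$ is the unique minimizer of $E_D$ among admissible maps that are affine on each face. By Theorem \ref{thm:tight}, its energy error can be computed without knowing $\Phi$:
$$\eps:=\norm{\nabla(\Psi-\Phi)}_{2}=\sqrt{2\,(E_D(\Psi)-|\T|)}.$$
For an edge $ab$, let $\omega_{ab}$ be half the sum of the cotangents of the one or two angles opposite to it. Then $\ip{X,X}=\sum_{ab}\omega_{ab}|X(a)-X(b)|^2$ for piecewise-linear $X$.

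\begin{definition}
Fix $\theta\in(0,\pi/3]$. We consider three conditions on $\M$.
\begin{itemize}
\item[(R)] Regular: all angles are at least $\theta$.
\item[(D)] Delaunay: $\omega_{ab}\ge0$ for all edges, including boundary edges.
\item[(M)] Maximum angle: all angles are at most $\pi-\theta$.
\end{itemize}
\end{definition}

Constants $C,c>0$ depend only on $\T$ under (D), and only on $\T$ and $\theta$ under (R). Under (M) they may also depend on $\Omega$. Let $d=\dist(\Phi^{-1}(o),\partial\Omega)$, where $o$ is the centroid of $\T$. If $p$ is a corner of $\Omega$ or a marked point, let $\lambda_p$ be the interior angle of $\T$ at $\Phi(p)$ divided by the interior angle of $\Omega$ at $p$; either angle may equal $\pi$. Put $\lambda=\min\{1,\min_p\lambda_p\}$. Our main result is:

\begin{theorem}\label{thm:main}
Let $\T$ be any triangle, and let $\M$ satisfy at least one of (R), (D), (M).
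\begin{enumerate}[(i)]
\item If $h\le cd$, then
$$\eps+\norm{\Psi-\Phi}_\infty\le C\,(h/d)^{\alpha/2\pi}.$$
For no $\T$ can the exponent be increased, even among triangulations that satisfy both (D) and (R) with $\theta=\pi/4$.
\item For a fixed marked polygon, $\eps+\norm{\Psi-\Phi}_\infty=O(h^\lambda)$ as $h\to0$. If $\lambda<1$, then along repeated $1\to4$ subdivisions of any triangulation both terms have exact order $h^\lambda$.
\item With no restriction on $h$,
$$\norm{\Psi-\Phi}_\infty\le C\,\eps\sqrt{\log(2+1/\eps)}.$$
\end{enumerate}
\end{theorem}

Every triangulation allowed in \cite[Theorem 2]{DLS} satisfies (R). Since the constants under (R) and (D) do not depend on the polygon, we may let the polygon vary.

\begin{corollary}\label{cor}
Let $\Omega$ be any bounded marked Jordan domain. Let $\Omega_n$ be marked polygons whose marked points converge to those of $\Omega$, and whose boundaries have homeomorphic parametrizations converging uniformly to one of $\partial\Omega$. Triangulate them with $h_n\to0$, so that each triangulation satisfies (D), or (R) with a fixed $\theta$. Then the discrete conformal maps $\Psi_n$ converge uniformly to $\Phi$, in the sense that
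$$z_n\in\bar\Omega_n,\quad z_n\to z\quad\Longrightarrow\quad\Psi_n(z_n)\to\Phi(z).$$
Moreover $\Psi_n(\bar\Omega_n)\supset\bar\T$, and any right inverses $\bar\T\to\bar\Omega_n$ of the maps $\Psi_n$ converge uniformly to $\Phi^{-1}$.
\end{corollary}

We next determine the targets for which a Tutte-type theorem holds. Call an interior edge \emph{dividing} if both its endpoints lie on the same arc $\Gamma_i$. A 3-connected triangulation has no dividing edges.

\begin{theorem}\label{thm:bij}
Suppose that all $\omega_{ab}>0$ and that there are no dividing edges. If $\T$ is not obtuse, then $\Psi$ is a homeomorphism from $\bar\Omega$ onto $\bar\T$. For every obtuse $\T$ there is such a triangulation with $\Psi(\bar\Omega)\not\subset\bar\T$.
\end{theorem}

Together with Corollary \ref{cor}, this approximates the conformal map between any two Jordan domains uniformly by piecewise-linear homeomorphisms $(\Psi_n')^{-1}\circ\Psi_n$. Finally, the hypothesis on the triangulation in Theorem \ref{thm:main} cannot simply be dropped.

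\begin{theorem}\label{thm:div}
For every $\T$ there are a marked rhombus $\Omega$ and triangulations of it with $h\to0$ such that $\Psi\to\Phi$ in $H^1$, while $\norm{\Psi}_\infty\to\infty$.
\end{theorem}

We do not decide whether the logarithm in (iii) is needed, or whether circumradii tending to zero suffice for uniform convergence on a fixed polygon.

\section{Proof of tightness (Theorem \ref{thm:tight})}

Let $X\in\C^*$ and $Z=(X-\Phi)\circ\Phi^{-1}$. The Dirichlet integral is conformally invariant, so $Z\in H^1(\T,\Real^2)\cap C(\bar\T,\Real^2)$ and
$$E_D(X)=\frac12\int_\T|\nabla(\mathrm{id}+Z)|^2=|\T|+\int_\T\operatorname{div}Z+E_D(X-\Phi).$$
Admissibility means that $Z\cdot n_i=0$ on $S_i$. The middle term therefore vanishes by the divergence theorem. If $E_D(X-\Phi)=0$, then $X-\Phi$ is a constant vector parallel to all three sides, so it is zero. \qed

\medskip
It follows that $\Psi$ minimizes $\norm{\nabla(X-\Phi)}_2$ among admissible piecewise-linear $X$. Hence, for every piecewise-linear variation $Y$,
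\begin{equation}\label{e:gal}
\ip{\Psi,Y}=0,\qquad\ip{\Psi-\Phi,Y}=0.
\end{equation}

\section{Convergence of finite-element approximations (Theorem \ref{thm:main})}

In this section $\M$ satisfies (R), (D) or (M). Faces are closed. We denote by $I$ the nodal interpolation operator, by $\varphi_a$ the hat function of a vertex $a$, and by $R$ the largest circumradius of a face, so that $h\le2R$. The following elementary facts are proved in the appendix.

\begin{lemma}\label{lem:int}
\begin{enumerate}[(a)]
\item $R\le Ch$.
\item If $f$ is $C^2$ on a face $K$, then $|\nabla(f-If)|\le CR\sup_K|\nabla^2f|$ on $K$.
\item Under (R) or (M), if $v$ is a real affine function on a face, then $|\nabla I(v_+)|\le A|\nabla v|$, where $A=2/\sin\theta$.
\end{enumerate}
\end{lemma}

Our main tool is a weak maximum principle for scalar functions.

\begin{lemma}\label{lem:max}
Let $v$ be a real continuous piecewise-linear function on $\M$, and let $W\ne\bar\Omega$ be a connected component of $\{z\in\bar\Omega:v(z)>t_0\}$. If $\int\nabla v\cdot\nabla\varphi_a=0$ for every vertex $a\in W$, then
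$$\sup_Wv\le t_0+C\norm{\nabla v}_{L^2(W)}.$$
\end{lemma}

\begin{proof}
If a face $K$ meets $W$, then the convex set $K\cap\{v>t_0\}$ lies in $W$.

Under (D) no such $W$ exists. Indeed, the maximum of $v$ on $W$ is attained at a vertex $a\in W$, and $v(b)\le v(a)$ for all neighbors $b$. Since $\sum_b\omega_{ab}(v(a)-v(b))=0$, we have $v(b)=v(a)$ and $b\in W$ whenever $\omega_{ab}>0$. The edges of positive weight connect all vertices, because only constants have zero energy. So $v$ is constant and $W=\bar\Omega$, a contradiction.

Assume (R) or (M). For $t\ge t_0$ put
$$W_t=W\cap\{v>t\},\qquad f_t=(v-t)_+\one_W,\qquad G(t)=\int_{W_t}|\nabla v|^2.$$
The function $f_t$ is continuous, lies in $H^1(\Omega)$, and has $\norm{\nabla f_t}_2^2=G(t)$. We claim that there is a constant $\Lambda$ such that
\begin{equation}\label{e:osc}
\osc_Kf_t\le\Lambda\sqrt{G(t)}\qquad\text{for every face }K.
\end{equation}
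If $K$ misses $W_t$, then $f_t=0$ on $K$. Otherwise $f_t=(v-t)_+$ on $K$. In that case the edge from the lowest to the highest vertex contains a segment $J$ on which $f_t$ is affine and has the same oscillation as on $K$. Let $K'$ be a triangle with side $J$ and angles at least $\theta$. If $f\in H^1(K')$ is affine on $J$ and has mean $m$ on $K'$, the trace and Poincar\'e inequalities give, by scaling,
$$\tfrac1{12}(\osc_Jf)^2\le\frac1{|J|}\int_J|f-m|^2\le C(\theta)\int_{K'}|\nabla f|^2.$$
Under (R), take $f=f_t$ and let $K'\subset K$ be homothetic to $K$. Under (M), take $K'$ equilateral and let $f$ be an extension of $f_t$ with $\norm{\nabla f}_{L^2(\Real^2)}\le C(\Omega)\norm{\nabla f_t}_{L^2(\Omega)}$. This proves \eqref{e:osc}, and it is the only source of the dependence on $\Omega$ under (M).

Put $s=\Lambda\sqrt{G(t)}$ and $y=If_{t+s}$. Since $y$ is a combination of the $\varphi_a$ with $a\in W$, we have $\int\nabla v\cdot\nabla y=0$. By \eqref{e:osc}, every face on which $y\not\equiv0$ lies in $W_t$, and $|\nabla y|\le A|\nabla v|$ there by Lemma \ref{lem:int}(c). Again by \eqref{e:osc}, on every face that meets $W_{t+2s}$ we have $f_t>s$, and so $\nabla y=\nabla v$. Let $D$ be the integral of $|\nabla v|^2$ over these last faces. The equation $\int\nabla v\cdot\nabla y=0$ gives $D\le A(G(t)-D)$. Since $G(t+2s)\le D$,
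$$G\bigl(t+2\Lambda\sqrt{G(t)}\bigr)\le\frac A{A+1}\,G(t).$$
Define $t_{k+1}=t_k+2\Lambda\sqrt{G(t_k)}$. Summing a geometric series, we see that $t_k$ increases to a limit $t_\infty\le t_0+4(A+1)\Lambda\sqrt{G(t_0)}$, and $G(t_\infty)=0$. Thus $f_{t_\infty}$ is constant. It vanishes outside $W$, so $v\le t_\infty$ on $W$.
\end{proof}

To obtain constants that do not depend on $\Omega$, we study the error on the target. From now on
$$Z=(\Psi-\Phi)\circ\Phi^{-1},\qquad\norm{\nabla Z}_{L^2(\T)}=\eps,\qquad Z\cdot n_i=0\text{ on }S_i.$$
For $w\in\bar\T$ and $0<s\le1$, let $Z_{w,s}$ be the mean of $Z$ on $D(w,s)=\T\cap B(w,s)$. This convex set contains $w+s(\T-w)$, so its area is comparable to $s^2$. By the Poincar\'e inequality,
\begin{equation}\label{e:poin}
\int_{D(w,s)}|Z-Z_{w,s}|^2\le Cs^2\eps^2.
\end{equation}

If $w,w'$ lie on different sides of $\T$, both are within $C|w-w'|$ of the common corner of these sides. Fix $r_0\in(0,1/12]$ so that no set of diameter at most $6r_0$ meets all three sides. For a non-empty $E\subset\bar\T$ with $\diam E\le6r_0$, we can then choose $q(E)\in\bar\T$ such that
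\begin{equation}\label{e:q}
q(E)\text{ lies on every side that meets }E,\qquad\sup_{w\in E}|w-q(E)|\le C\diam E.
\end{equation}

Let $\G_r$ be the set of smooth $g:\Real^2\to\Real^2$ with $g\cdot n_i=0$ on each $S_i$ such that, for some $w_1\in\bar\T$,
$$|\nabla^kg(w)|\le(r+|w-w_1|)^{-k}\qquad(k=1,2,\quad w\in\Real^2).$$
Put $N(r)=\sup_{g\in\G_r}\bigl|\int_\T\nabla Z:\nabla g\bigr|$. In the appendix we test with truncated logarithms to prove:

\begin{lemma}\label{lem:mean}
If $w\in\bar\T$ and $0<r\le s\le1$, then $|Z_{w,s}|\le C(\eps+N(r))$.
\end{lemma}

The maximum principle turns this bound on means into a pointwise bound.

\begin{lemma}\label{lem:sup}
If $0<r\le r_0$, then $\norm{\Psi-\Phi}_\infty\le C(r+\eps+N(r))$.
\end{lemma}

\begin{proof}
Fix $w_0\in\bar\T$. We first find a neighborhood of $w_0$ on whose relative boundary $Z$ is small. Let $\beta_1,\beta_2,\beta_3$ be the barycentric coordinates of $\T$. For $r\le s\le2r$ put
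$$P_s=\{w\in\bar\T:\ \beta_i(w)>\beta_i(w_0)-s,\ i=1,2,3\}.$$
This set is open in $\bar\T$. Its closure is a triangle homothetic to $\bar\T$, with ratio $\sum_i\min(\beta_i(w_0),s)\in[s,3s]$. The relative boundary $\Sigma_s=\bar P_s\setminus P_s$ is a union of whole sides of this triangle, lying on the lines $\beta_i=\beta_i(w_0)-s$. By \eqref{e:poin} and Fubini's theorem, we can choose $s$ so that $Z$ is absolutely continuous on these sides and
$$\int_{\Sigma_s}\Bigl(r|\nabla Z|^2+r^{-1}|Z-Z_{w_0,6r}|^2\Bigr)\le C\eps^2.$$
Each side has length comparable to $r$, so $|Z-Z_{w_0,6r}|\le C\eps$ on $\Sigma_s$. Put $q=q(\bar P_s)$ and $U=\Phi^{-1}(P_s)$. Lemma \ref{lem:mean} and \eqref{e:q} give
\begin{equation}\label{e:U}
|\Psi-q|\le t_*:=C(r+\eps+N(r))\quad\text{on }\bar U\setminus U.
\end{equation}
Also $\norm{\nabla\Psi}_{L^2(U)}\le\eps+\sqrt{2|P_s|}\le C(r+\eps)$.

The boundary conditions couple the two coordinates of $\Psi$. We now choose a direction in which they decouple near the maximum. Let $M=\max_{\bar U}|\Psi-q|$ be attained at $x$; we may assume $M>0$. Any two of the lines $\ell_i$ make an angle of at least $\alpha$. Define a unit vector $e$ and numbers $\mu<\mu'$ as follows.
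\begin{itemize}
\item If $\Psi(x)-q$ is within angle $\alpha/2$ of a unit vector parallel to some $\ell_i$, let $e$ be that vector, $\mu=\cos\alpha$ and $\mu'=\cos(\alpha/2)$.
\item Otherwise let $e=(\Psi(x)-q)/M$, $\mu=\cos(\alpha/2)$ and $\mu'=1$.
\end{itemize}
Put $v=(\Psi-q)\cdot e$. In both cases $v(x)\ge\mu'M$, and
\begin{equation}\label{e:dir}
v\le\mu M\quad\text{on }U\cap\Gamma_i,\ \text{ unless $e$ is parallel to }\ell_i.
\end{equation}
Indeed, if $U$ meets $\Gamma_i$ then $q\in\ell_i$, so on $U\cap\Gamma_i$ the vector $\Psi-q$ is parallel to $\ell_i$.

Let $t_0=\max(t_*,\mu M)$. Suppose $v(x)>t_0$, and let $W$ be the component of $\{v>t_0\}$ that contains $x$. By \eqref{e:U}, $W\subset U\ne\bar\Omega$. By \eqref{e:dir}, $\varphi_ae$ is a variation for every vertex $a\in W$, so \eqref{e:gal} allows us to apply Lemma \ref{lem:max}. Thus, whether or not $v(x)>t_0$,
$$\mu'M\le v(x)\le t_*+\mu M+C(r+\eps).$$
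This bounds $M$, and $|Z(w_0)|\le M+|q-w_0|\le M+Cr$.
\end{proof}

It remains to estimate $N(r)$. Call a piecewise-linear map $\Xi$ an \emph{$\eta$-approximant} if $\Xi(\Gamma_i)\subset S_i$ for all $i$ and
$$\norm{\nabla(\Xi-\Phi)}_2\le\eta,\qquad\norm{\Xi-\Phi}_\infty\le\eta,\qquad R\norm{\nabla\Xi}_\infty\le\eta.$$

\begin{lemma}\label{lem:dual}
If an $\eta$-approximant exists and $0<\eta\le r_0$, then $\eps\le\eta$ and $\norm{\Psi-\Phi}_\infty\le C\eta$.
\end{lemma}

\begin{proof}
The first bound is the best approximation property of $\Psi$. By Lemma \ref{lem:sup}, the second follows once we show $N(\eta)\le C\eps$.

Let $g\in\G_\eta$, with associated point $w_1$. Then $Y=I(g\circ\Xi)$ is a variation. By conformal invariance and \eqref{e:gal},
\begin{equation}\label{e:dual}
\Bigl|\int_\T\nabla Z:\nabla g\Bigr|=|\ip{\Psi-\Phi,\ g\circ\Phi-Y}|\le\eps\norm{\nabla(g\circ\Phi-Y)}_2.
\end{equation}
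Put $H=(\eta+|\Phi-w_1|)^{-2}$. If $z$ lies in a face $K$, then $\Xi(K)\subset\bar B(\Phi(z),3\eta)$, and $|\nabla^2g|\le16H(z)$ on this disc. Lemma \ref{lem:int}(b) and the chain rule give, almost everywhere,
\begin{align*}
|\nabla(Y-g\circ\Xi)|&\le CRH|\nabla\Xi|^2\le C\eta H|\nabla\Xi|,\\
|\nabla(g\circ\Xi-g\circ\Phi)|&\le C\eta^{-1}|\nabla(\Xi-\Phi)|+C\eta H|\nabla\Phi|.
\end{align*}
Using $\eta H\le\eta^{-1}$ and the change of variables $w=\Phi(z)$, we obtain
$$\norm{\nabla(g\circ\Phi-Y)}_2^2\le\frac C{\eta^2}\norm{\nabla(\Xi-\Phi)}_2^2+C\int_\T\frac{\eta^2}{(\eta+|w-w_1|)^4}\le C.$$
Now \eqref{e:dual} gives $N(\eta)\le C\eps$.
\end{proof}

The approximants are constructed in the appendix.

\begin{lemma}\label{lem:approx}
\begin{enumerate}[(a)]
\item If $R\le cd$, there is an $\eta$-approximant with $\eta=C(R/d)^{\alpha/2\pi}$. Here $c$ and $C$ depend only on $\T$.
\item For a fixed marked polygon and small $R$, there is an $\eta$-approximant with $\eta=O(R^\lambda)$.
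\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bounds in (i) and (ii) follow from Lemmas \ref{lem:int}(a), \ref{lem:dual} and \ref{lem:approx}. For (iii), the Cauchy--Schwarz inequality gives $N(r)\le C\eps\sqrt{\log(1+1/r)}$, and we apply Lemma \ref{lem:sup} with $r=\min(\eps,r_0)$. (If $\eps=0$, then $\Psi=\Phi$.)

For the lower bounds, let $p$ be a corner or a marked point, with interior angle $\vartheta$. Straightening the angles at $p$ and $\Phi(p)$ and reflecting gives
\begin{equation}\label{e:corner}
\Phi(p+z)=\Phi(p)+z^{\lambda_p}F(z^{\pi/\vartheta}),
\end{equation}
where $F$ is holomorphic near $0$ and $F(0)\ne0$. Suppose $\lambda_p=\lambda<1$. Under $1\to4$ subdivision there is always a face $p+hK_0$, where $K_0$ is a fixed triangle with a vertex at $0$. On $K_0$, the maps $h^{-\lambda}(\Phi(p+hz)-\Phi(p))$ converge uniformly and in $H^1$ to $F(0)z^\lambda$. This limit has positive distance from the affine maps, both in the uniform norm and in the Dirichlet seminorm. Since $\Psi$ is affine on the face, both errors are at least a constant times $h^\lambda$.

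Finally, let $\Omega$ be a fan of six congruent isosceles triangles whose apex angles add up to $\vartheta\in(3\pi/2,2\pi)$. Mark the apex as the pre-image of the corner of angle $\alpha$. The subdivisions of this fan satisfy (D), and (R) with $\theta=\pi/4$, and $\lambda\le\alpha/\vartheta$. Taking $\vartheta$ close to $2\pi$ rules out every exponent larger than $\alpha/2\pi$ in (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Consider the conformal maps of the unit disc onto $\Omega_n$ and $\Omega$, normalized by a common value and a positive derivative at $0$. Since the boundary curves converge uniformly, Rad\'o's theorem \cite[Theorem 2.11]{Po} says that these maps converge uniformly on the closed disc. The pre-images of the marked points then converge too. Renormalizing by M\"obius maps shows that the Riemann mappings $\Phi_n:\bar\Omega_n\to\bar\T$ satisfy $\Phi_n^{-1}\to\Phi^{-1}$ uniformly on $\bar\T$. In particular $d_n\to d>0$, so $\norm{\Psi_n-\Phi_n}_\infty\to0$ by Theorem \ref{thm:main}(i).

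If $z_n\to z$, every limit point $w$ of $\Phi_n(z_n)$ has $\Phi^{-1}(w)=z$. Hence $\Psi_n(z_n)\to\Phi(z)$.

As in \cite[Lemma 3]{DLS}, the linear homotopy between the boundary values of $\Psi_n$ and $\Phi_n$ stays in $\ell_1\cup\ell_2\cup\ell_3$. So $\Psi_n$ has degree one over $\T$, and its compact image contains $\bar\T$. If $\Psi_n(z_n)=w_n\in\bar\T$, then $\Phi_n(z_n)-w_n\to0$, and therefore $z_n-\Phi^{-1}(w_n)\to0$.
\end{proof}

\section{Proof of bijectivity (Theorem \ref{thm:bij})}

Let $\T$ be non-obtuse. We first show that $\Psi(\bar\Omega)\subset\bar\T$, using a projection argument as in \cite{DKS}. The nearest-point projection $P$ onto $\bar\T$ is 1-Lipschitz. Since no angle is obtuse, it sends each ray of $\ell_i\setminus S_i$ to the endpoint of that ray. Thus $I(P\circ\Psi)$ is admissible. The weights are positive, so its energy is at most $E_D(\Psi)$, and by uniqueness it equals $\Psi$.

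Next we show that $\Psi$ is strictly monotone on $\Gamma_1$. Write $Lf(a)=\sum_b\omega_{ab}(f(a)-f(b))$, and put $e=c_2-c_1$ and $v=\Psi\cdot e$. By \eqref{e:gal}, $L\Psi$ vanishes at interior vertices and is a multiple of $n_i$ at unmarked vertices of $\Gamma_i$. The multiple is non-negative because $\Psi(\bar\Omega)\subset\bar\T$. Since $n_1\cdot e=0$ and $n_2\cdot e>0>n_3\cdot e$, at unmarked vertices we have
$$Lv\ge0\text{ on }\Gamma_2,\qquad Lv\le0\text{ on }\Gamma_3,\qquad Lv=0\text{ elsewhere.}$$
The angle at $c_2$ is not obtuse, so $v$ is maximal at $p_2$. If $Lv(p_2)=0$, the maximum would propagate along $\Gamma_1$ to $p_1$, which is impossible. Hence $Lv(p_2)>0$, and likewise $Lv(p_1)<0$.

Let $ab$ be an edge of $\Gamma_1$, with $a$ before $b$. Let $u$ solve $Lu=\one_{\{b\}}-\one_{\{a\}}$ with $u(p_3)=0$. We find the signs of $u$ as in the theory of circular planar networks \cite{CIM}. Give each subgraph the product of its edge weights. Kirchhoff's formula, a case of the all-minors matrix-tree theorem \cite{Ch}, states that
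$$\tau\,(u(x)-u(y))=F[bx|ay]-F[by|ax].$$
Here $\tau>0$ is the total weight of the spanning trees, and $F[bx|ay]$ is the total weight of the spanning forests with two trees, one containing $b,x$ and the other $a,y$.

If $a,b,x,y$ lie on $\partial\Omega$ in this cyclic order, with coincidences allowed, then every path from $b$ to $y$ meets every path from $a$ to $x$. So $F[by|ax]=0$ and $u(x)\ge u(y)$. Consequently $u\ge0$ on $\Gamma_2$ and $u\le0$ on $\Gamma_3$. Moreover $u(p_2)>u(p_1)$, because the two paths obtained by deleting $ab$ from $\Gamma_1$ extend to a spanning forest with two trees. By the symmetry of $L$,
$$v(b)-v(a)=\sum_xu(x)\,Lv(x)\ge u(p_2)Lv(p_2)+u(p_1)Lv(p_1)>0.$$
The same argument applies to the other arcs, so $\Psi$ maps $\partial\Omega$ homeomorphically onto $\partial\T$.

We now use Floater's theorem \cite[Theorem 4.1]{Fl}. It concerns a piecewise-linear map of a triangulated polygon that sends the boundary homeomorphically onto the boundary of a convex region, and each interior vertex to a convex combination, with positive coefficients, of the images of its neighbors. Such a map is injective if and only if no interior edge with both ends on the boundary is mapped into the boundary of the region. For $\Psi$, such an edge would be dividing. So $\Psi$ is injective, and hence a homeomorphism onto $\bar\T$.

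Now let $\T$ be obtuse, say at $c_2$. Take the rhombus with vertices $p_1=-1$, $a=-\ii t$, $p_2=1$, $p_3=\ii t$, where $0<t<1$, and cut it along $ap_3$. Both faces are acute and no edge is dividing. The point $\Psi(a)$ is the orthogonal projection onto $\ell_1$ of the mean of the $c_i$ with weights $\omega_{ap_i}$. As $t\to0$, the weight $\omega_{ap_3}$ tends to infinity and the other two tend to zero. So $\Psi(a)$ tends to the foot of the altitude from $c_3$, which lies outside $\bar\T$. \qed

\section{Proof of divergence (Theorem \ref{thm:div})}

We replace one vertex of a regular triangulation by a small spiral of nested squares. Nearly flat faces will force the solution to grow by the same amount from each square to the next, at a negligible cost in energy.

Let $\Omega$ be a rhombus that is not a square, with corners $p_1,p_2,p_3$ and $p'\in\Gamma_3$. Cut it into $n^2$ congruent rhombic cells, and cut each cell along both diagonals. Call this triangulation $\M$ and its discrete conformal map $\Psi$. By Theorem \ref{thm:main}, $E_D(\Psi)\to|\T|$ as $n\to\infty$. For each $n$ we shall retriangulate one cell so that the new map $\Psi'$ satisfies
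\begin{equation}\label{e:goal}
E_D(\Psi')\le E_D(\Psi)+1/n,\qquad\norm{\Psi'}_\infty\ge n.
\end{equation}
This suffices, by Theorem \ref{thm:tight} and the coercivity of $E_D$ on variations \cite[Lemma 1]{DLS}.

Fix $n$. The alternating sum of $\Psi$ over the corners of $\Omega$ is $c_1-c_2+c_3-\Psi(p')$. It is non-zero, since $c_1-c_2+c_3\notin\ell_3$. It equals the total of the alternating sums over the cells, so one of these, say for the cell $Q$, is non-zero. At the center of $Q$, the value of $\Psi$ is a weighted mean of the four corner values. The weights agree at opposite corners and differ at adjacent ones. Therefore
\begin{equation}\label{e:twist}
\Psi(\text{center of }Q)\ne\text{the arithmetic mean of $\Psi$ at the corners of }Q.
\end{equation}
We use affine coordinates in which $Q$ has corners $\ii^j$, $j\in\mathbb Z/4$. Dirichlet integrals in these coordinates are comparable to the true ones, which we continue to denote by $E_D$.

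\paragraph{The spiral.}
Let $\zeta=1-\sqrt{1-\ii}\approx-0.099+0.455\,\ii$, so that $\zeta^2-2\zeta+\ii=0$. For small $\delta>0$ let $m=\lceil\delta^{-3/2}\rceil$, and put
$$z_{0,j}=\ii^j,\qquad z_{k,j}=\ii^j\,\zeta^{k-1}\frac{\ii\delta}{1+\delta-\zeta}\quad(1\le k\le m).$$
Take as faces the two halves of the innermost square and, for $0\le k<m$,
$$A_{k,j}=(z_{k,j},z_{k,j+1},z_{k+1,j}),\qquad B_{k,j}=(z_{k,j},z_{k+1,j},z_{k+1,j-1}).$$
With $\beta=z_{k+1,0}/z_{k,0}$, these are positively oriented exactly when
$$|\beta|^2<\operatorname{Re}\beta+\operatorname{Im}\beta<1.$$
For $\beta=\zeta$ the first two quantities are about $0.217$ and $0.356$. For $k=0$ we have $|\beta|\asymp\delta$ and $\arg\beta\to5\pi/8$ as $\delta\to0$, so the condition holds again. The faces form a combinatorial disc with boundary $\partial Q$, so by a degree count they triangulate $Q$. Call the resulting triangulation of $\Omega$ $\M_\delta$.

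Set $\delta_1=\delta$, and $\delta_k=1$ for $k\ge2$. Consider the following relations on nodal values $x_{k,j}$:
\begin{equation}\label{e:rel}
x_{k+1,j}-x_{k,j}=\delta_k\,(x_{k,j}-x_{k-1,j+1}),\qquad1\le k<m.
\end{equation}
The points $z_{k,j}$ themselves satisfy \eqref{e:rel}. So $z_{k,j}$ lies between $z_{k-1,j+1}$ and $z_{k+1,j}$, and $A_{k,j}\cup B_{k-1,j+1}$ is a triangle. A piecewise-linear map satisfies \eqref{e:rel} exactly when it is affine on each such union. Let $\Psi_\delta$ be the unique minimizer of $E_D$ among admissible piecewise-linear maps on $\M_\delta$ that satisfy \eqref{e:rel}.

\paragraph{The energy of $\Psi_\delta$.}
On $Q$, each coordinate of $\Psi$ is a combination of an affine function, the hat function of the center, and the function with values $(-1)^j$ at the corners and $0$ at the center. Affine functions satisfy \eqref{e:rel}. We replace the other two functions by the following solutions of \eqref{e:rel}, where $k\ge1$:
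\begin{align*}
x_{0,j}&=0,&x_{k,j}&=1+(k-1)\delta;\\
x_{0,j}&=(-1)^j,&x_{k,j}&=(-1)^{j+1}\frac{\delta}{\sqrt2+\delta}\,(1-\sqrt2)^{k-1}.
\end{align*}
As $\delta\to0$, the faces $A_{0,j}$ and their nodal values converge to the four original faces and values. Each $B_{0,j}$ has area $\asymp\delta$ and a side of length $\asymp\delta$, along which the values differ by $O(\delta)$. So the gradient there is $O(1)$ and the energy is $O(\delta)$. The remaining $O(m)$ faces have fixed shapes and nodal differences $O(\delta)$, so they contribute $O(m\delta^2)=O(\delta^{1/2})$. Hence
\begin{equation}\label{e:limsup}
\limsup_{\delta\to0}E_D(\Psi_\delta)\le E_D(\Psi).
\end{equation}

\paragraph{The size of $\Psi_\delta$.}
We claim that $\norm{\Psi_\delta}_\infty\to\infty$. Suppose that it stays bounded along a sequence $\delta\to0$. Let $x_{k,j}=\Psi_\delta(z_{k,j})$, and let $\bar x_k$ be the mean over $j$. Averaging \eqref{e:rel} gives
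$$\bar x_m-\bar x_1=(m-1)\,\delta\,(\bar x_1-\bar x_0).$$
Since $m\delta\to\infty$, we get $\bar x_1-\bar x_0\to0$. The energy on $B_{0,j}$ is at least a constant times $|x_{1,j}-x_{1,j-1}|^2/\delta$, so also $x_{1,j}-\bar x_1\to0$.

Pass to a subsequence along which the values at all vertices of $\M$ other than the center of $Q$ converge. Assign to the center the limit of $\bar x_0$. This defines an admissible piecewise-linear map $X$ on $\M$. Counting only the faces $A_{0,j}$ and those outside $Q$, we find $E_D(X)\le E_D(\Psi)$ by \eqref{e:limsup}. Thus $X=\Psi$, which contradicts \eqref{e:twist}.

We can therefore fix $\delta$ with $E_D(\Psi_\delta)<E_D(\Psi)+1/n$ and $\norm{\Psi_\delta}_\infty>n$.

\paragraph{Enforcing the relations.}
Move each $z_{k,j}$ to $z_{k,j}+t\,\ii^j\xi_k$, with $\xi_0=\xi_1=0$. Choose $\xi_2,\dots,\xi_m$ successively so that each degenerate triangle $(z_{k,j},z_{k-1,j+1},z_{k+1,j})$ acquires signed area $t+O(t^2)$. This is possible because the first-order term depends non-trivially on $\xi_{k+1}$. For small $t>0$, the union $A_{k,j}\cup B_{k-1,j+1}$ becomes a strictly convex quadrilateral. Flip its diagonal, which cuts off that thin triangle. Let $\Psi^t$ be the discrete conformal map of the triangulation so obtained.

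Consider the map on this triangulation with the nodal values of $\Psi_\delta$. On a thin face, these values differ by $O(t)$ from those of a fixed affine map. So the gradient there is $O(1)$ and the energy is $O(t)$. It follows that $\limsup_{t\to0}E_D(\Psi^t)\le E_D(\Psi_\delta)$.

If $\norm{\Psi^t}_\infty$ is unbounded as $t\to0$, we have \eqref{e:goal}. Otherwise, pass to a sequence along which the nodal values converge. Bounded energy gives $|\nabla\Psi^t|=O(t^{-1/2})$ on the thin faces, whose vertices satisfy \eqref{e:rel} up to $O(t)$. So the nodal values satisfy \eqref{e:rel} up to $O(t^{1/2})$. Their limit defines an admissible map on $\M_\delta$ that satisfies \eqref{e:rel} and has energy at most $E_D(\Psi_\delta)$. This map must be $\Psi_\delta$. Hence $\Psi'=\Psi^t$ satisfies \eqref{e:goal} for some small $t$. \qed

\begin{thebibliography}{99}
\bibitem{AL} N. Aigerman and Y. Lipman, \emph{Orbifold Tutte embeddings}, ACM Trans. Graph. 34 (2015), no. 6.
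\bibitem{BA} I. Babu\v ska and A. K. Aziz, \emph{On the angle condition in the finite element method}, SIAM J. Numer. Anal. 13 (1976), 214--226.
\bibitem{BP} I. Binder and D. Pechersky, \emph{Orthodiagonal maps, tilings of rectangles, and their convergence to conformal maps}, arXiv:2407.20851.
\bibitem{BG} A. Bou-Rabee and E. Gwynne, \emph{Random walk on sphere packings and Delaunay triangulations in arbitrary dimension}, preprint, 2024.
\bibitem{Ch} S. Chaiken, \emph{A combinatorial proof of the all minors matrix tree theorem}, SIAM J. Algebraic Discrete Methods 3 (1982), 319--329.
\bibitem{CIM} E. B. Curtis, D. Ingerman and J. A. Morrow, \emph{Circular planar graphs and resistor networks}, Linear Algebra Appl. 283 (1998), 115--150.
\bibitem{DKS} L. Diening, C. Kreuzer and S. Schwarzacher, \emph{Convex hull property and maximum principle for finite element minimisers of general convex functionals}, Numer. Math. 124 (2013), 685--700.
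\bibitem{DSS} L. Diening, T. Scharle and E. S\"uli, \emph{Uniform H\"older-norm bounds for finite element approximations of second-order elliptic equations}, arXiv:2004.09341.
\bibitem{DLS} N. Dym, Y. Lipman and R. Slutsky, \emph{A linear variational principle for Riemann mappings and discrete conformality}, arXiv:1711.02221; Proc. Natl. Acad. Sci. USA 116 (2019), 732--737.
\bibitem{Fl} M. S. Floater, \emph{One-to-one piecewise linear mappings over triangulations}, Math. Comp. 72 (2003), 685--696.
\bibitem{GJN} O. Gurel-Gurevich, D. C. Jerison and A. Nachmias, \emph{The Dirichlet problem for orthodiagonal maps}, arXiv:1906.01613.
\bibitem{Hu} J. E. Hutchinson, \emph{Computing conformal maps and minimal surfaces}, Proc. Centre Math. Appl. Austral. Nat. Univ. 26 (1991), 140--161.
\bibitem{KT} K. Kobayashi and T. Tsuchiya, \emph{On the circumradius condition for piecewise linear triangular elements}, arXiv:1308.2113.
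\bibitem{Ko} N. Kopteva, \emph{How accurate are finite elements on anisotropic triangulations in the maximum norm?}, arXiv:1811.05353.
\bibitem{LL} A. Lin and C. Liu, \emph{Uniform convergence of canonical discrete uniformization on equilateral approximations}, arXiv:2610.26798.
\bibitem{LSW} F. Luo, J. Sun and T. Wu, \emph{Discrete conformal geometry of polyhedral surfaces and its convergence}, arXiv:2009.12706.
\bibitem{Os} P. Oswald, \emph{Divergence of FEM: Babu\v ska--Aziz triangulations revisited}, Appl. Math. 60 (2015), 473--484.
\bibitem{Pe} D. Pechersky, \emph{A polynomial rate of convergence for the Dirichlet problem on orthodiagonal maps}, arXiv:2503.20284.
\bibitem{Po} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.
\bibitem{RS} B. Rodin and D. Sullivan, \emph{The convergence of circle packings to the Riemann mapping}, J. Differential Geom. 26 (1987), 349--360.
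\bibitem{Sch} A. H. Schatz, \emph{A weak discrete maximum principle and stability of the finite element method in $L_\infty$ on plane polygonal domains. I}, Math. Comp. 34 (1980), 77--91.
\bibitem{Sco} R. Scott, \emph{Optimal $L^\infty$ estimates for the finite element method on irregular meshes}, Math. Comp. 30 (1976), 681--697.
\bibitem{Wi} K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. 5 (1971), 299--308.
\bibitem{ZT} Z. Zhang and Z.-H. Tan, \emph{Convergence analysis of discrete conformal transformation}, arXiv:2210.10990.
\end{thebibliography}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:int}]
Let $\phi$ be the largest angle of a face $K$, and let $e_1,e_2$ be unit vectors along the edges at this angle. The circumradius of $K$ is $\diam K/(2\sin\phi)$, and every vector $\xi$ satisfies
\begin{equation}\label{e:basis}
|\xi|\le(|\xi\cdot e_1|+|\xi\cdot e_2|)/\sin\phi.
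\end{equation}
For real $f$, Rolle's theorem shows that $\partial_{e_j}(f-If)$ vanishes somewhere on the corresponding edge. It is therefore at most $\diam K\cdot\sup_K|\nabla^2f|$ in absolute value on $K$. With \eqref{e:basis} this gives (b).

Under (R) or (M) we have $\sin\phi\ge\sin\theta$, which gives (a) in these cases. Since taking positive parts does not increase differences along edges, \eqref{e:basis} also gives (c).

Under (D), choose among the faces of circumradius $R$ a face $K$ of largest diameter. Suppose it is obtuse. By (D), its longest edge is interior, and the other face $K'$ at this edge has opposite angle $\phi'\le\pi-\phi<\pi/2$. Then $\sin\phi'\le\sin\phi$, so $K'$ also has circumradius $R$. If $K'$ were obtuse, its longest edge would be longer than the common edge, contrary to the choice of $K$. So some non-obtuse face has circumradius $R$, and $R\le h/\sqrt3$.
\end{proof}

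\begin{proof}[Proof of Lemma \ref{lem:mean}]
We use three estimates. First, \eqref{e:poin} applied to a set containing both $D(w,s)$ and $D(w',s)$ gives
\begin{equation}\label{e:move}
|Z_{w,s}-Z_{w',s}|\le C\eps\qquad\text{if }|w-w'|=O(s).
\end{equation}
Second, if $w\in S_i$, then $Z\cdot n_i$ vanishes on a side of the triangle $w+s(\T-w)$. Friedrichs' inequality on this triangle, together with \eqref{e:poin}, gives
\begin{equation}\label{e:normal}
|Z_{w,s}\cdot n_i|\le C\eps.
\end{equation}
Third, let $r\le s\le\rho\le1$ and let $e$ be a unit vector. Suppose either that $B(w,\rho)\subset\T$, or that $w\in S_i$, $B(w,\rho)$ meets no other side, and $e\cdot n_i=0$. We claim that
\begin{equation}\label{e:log}
|(Z_{w,s}-Z_{w,\rho})\cdot e|\le C(\eps+N(r)).
\end{equation}
Fix a smooth non-decreasing $\chi$ that equals $0$ on $[0,1/2]$ and $1$ on $[1,\infty)$. Consider the following functions of the distance $t$ from $w$:
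$$u(t)=\int_t^\infty\bigl(\chi(y/s)-\chi(y/\rho)\bigr)\frac{dy}y,\qquad k_s(t)=\frac{\chi'(t/s)}{2\pi st}.$$
The function $u$ is smooth, constant for $t\le s/2$ and zero for $t\ge\rho$, and $|\nabla^ku|\le Ct^{-k}$ for $k=1,2$. So $ue/C\in\G_r$. Also $-\Delta u=2\pi(k_s-k_\rho)$, and the normal derivative of $u$ vanishes on the boundary of the disc or half-disc $D(w,\rho)$. Green's formula gives
$$\Bigl|\int_\T(Z\cdot e)(k_s-k_\rho)\Bigr|\le CN(r).$$
The two kernels have the same mass in $\T$, namely $1$ or $1/2$. Since $0\le k_s\le Cs^{-2}\one_{B(w,s)}$, and likewise for $k_\rho$, \eqref{e:log} follows from \eqref{e:poin}.

If $w$ is a corner, the lemma follows from \eqref{e:normal} for its two sides. If $w$ is another point of $S_i$, let $\rho$ be its distance to the other sides. There is a corner within $C\rho$ of $w$, so \eqref{e:move} settles the case $s\ge\rho$. Then \eqref{e:normal} and \eqref{e:log} settle the case $s<\rho$. If $w\in\T$, let $\rho=\dist(w,\partial\T)$. For $s\ge\rho$ we compare with a nearest boundary point by \eqref{e:move}, and for $s<\rho$ we then apply \eqref{e:log}.
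\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:approx}(a)]
Put $\gamma=\alpha/2\pi\le1/6$, $\varrho(z)=\dist(z,\partial\Omega)$ and $\Omega_s=\{z\in\Omega:\varrho(z)<s\}$. We begin with two facts about $\Phi$. The first is that
\begin{equation}\label{e:layer}
|\Phi(\Omega_s)|\le C(s/d)^{2\gamma}\quad(s>0),\qquad\varrho\,|\Phi'|\le C(\varrho/d)^\gamma.
\end{equation}
Let $\psi$ map the unit disc conformally onto $\T$ with $\psi(0)=o$, and let $f=\Phi^{-1}\circ\psi$. The Schwarz lemma gives $|f'(0)|\ge d$. By Koebe's theorems,
$$\varrho(f(x))\ge\tfrac14(1-|x|^2)|f'(x)|\ge\tfrac d{16}(1-|x|)^2.$$
So $\Phi(\Omega_s)\subset\psi(\{1-|x|<t\})$ with $t=4\sqrt{s/d}$, and we may assume $t<1$. The Schwarz--Christoffel formula gives $|\psi'(x)|^2\le C\sum_i|x-\psi^{-1}(c_i)|^{4\gamma-2}$. As $4\gamma<1$, the integral of this function over the ring $\{1-t<|x|<1\}$ is at most
$$Ct^{4\gamma}+Ct\int_t^\infty y^{4\gamma-2}\,dy\le Ct^{4\gamma}.$$
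This is the first bound in \eqref{e:layer}. The second follows from the mean value inequality for $|\Phi'|^2$ on $B(z,\varrho(z))\subset\Omega_{2\varrho(z)}$.

The second fact is a length--area inequality. For any disc $B$ and any connected $V\subset B\cap\bar\Omega$,
\begin{equation}\label{e:la}
\diam\Phi(V)\le C\,|\Phi(2B\cap\Omega)|^{1/2},
\end{equation}
where $2B$ is the concentric disc of twice the radius. To prove it, take a continuous function $u$ with values in $[0,1]$ that equals $1$ on $B$, vanishes off $2B$, and has $\int|\nabla u|^2\le3\pi$. By conformal invariance and Cauchy--Schwarz, the $W^{1,1}(\T)$ norm of $u\circ\Phi^{-1}$ is bounded by the right side of \eqref{e:la}. By bi-Lipschitz reflection in $\partial\T$ and a cutoff, extend this function to a continuous, compactly supported $\tilde u$ of comparable $W^{1,1}$ norm. Take two points of $\Phi(V)$. Every line that crosses the segment between them perpendicularly meets $\Phi(V)$, where $\tilde u=1$. Integrating along these lines shows that the length of the segment is at most $\int|\nabla\tilde u|$. This proves \eqref{e:la}.

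We now construct the approximant. Write $\eta_0=(R/d)^\gamma$. Let $B_j$ be the open discs of radius $R$ centered at the points of $R\mathbb Z^2$. Let $\chi_j$ be a subordinate smooth partition of unity with $|\nabla^k\chi_j|\le CR^{-k}$ for $k=1,2$. Among the $j$ for which $B_j$ meets $\bar\Omega$, call $j$ \emph{inner} if $5B_j\subset\Omega$ and \emph{outer} otherwise. Let $\chi$ be the sum of the inner $\chi_j$. In $\Omega$ it vanishes where $\varrho\le4R$ and equals $1$ where $\varrho\ge6R$, so $|\nabla\chi|\le C/\varrho$. From now on, sums over $j$ run over outer indices.

Put $a_j=|\Phi(2B_j\cap\Omega)|^{1/2}$. The sets $2B_j\cap\Omega$ lie in $\Omega_{7R}$ and have bounded overlap. So \eqref{e:layer} gives
\begin{equation}\label{e:aj}
\sum_ja_j^2\le C\eta_0^2.
\end{equation}
If $R/d$ is small, then by \eqref{e:la} every component $V$ of $B_j\cap\bar\Omega$ has $\diam\Phi(V)\le6r_0$. Define a locally constant map $q_j$ on $B_j\cap\bar\Omega$ by setting $q_j=q(\Phi(V))$ on $V$. Then $|q_j-\Phi|\le Ca_j$, by \eqref{e:q} and \eqref{e:la}. Let
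$$X=\chi\Phi+\sum_j\chi_jq_j=\Phi+\sum_j\chi_j(q_j-\Phi),\qquad\Xi=IX.$$
The map $X$ is continuous, and it is smooth on every closed face. On $\Gamma_i$ it is a convex combination of points of $S_i$, so $\Xi(\Gamma_i)\subset S_i$. We have $\nabla X=\chi\nabla\Phi+\sum_j(q_j-\Phi)\otimes\nabla\chi_j$. Hence \eqref{e:layer} and \eqref{e:aj} give
\begin{equation}\label{e:X}
\norm{\nabla(X-\Phi)}_2+\norm{X-\Phi}_\infty+R\norm{\nabla X}_\infty\le C\eta_0.
\end{equation}
Differentiating again and using Koebe's bound $|\Phi''|\le4|\Phi'|/\varrho$, we find
$$|\nabla^2X|\le CR^{-2}\sum_ja_j\one_{B_j}+C\frac{|\Phi'|}\varrho\one_{\{\varrho\ge4R\}}.$$
Faces have diameter at most $2R$. If a face meets $\{\varrho\ge4R\}$, then $\varrho\ge2R$ on it, and by the distortion theorem both $\varrho$ and $|\Phi'|$ vary on it by a bounded factor. Lemma \ref{lem:int}(b) therefore gives, almost everywhere,
$$|\nabla(\Xi-X)|\le\frac CR\sum_ja_j\one_{3B_j}+C\frac R\varrho|\Phi'|\one_{\{\varrho\ge R\}}.$$
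By \eqref{e:layer} and \eqref{e:aj}, the right side is at most $C\eta_0/R$. Since $\Xi=X$ at the vertices, also $|\Xi-X|\le C\eta_0$. Finally,
$$\norm{\nabla(\Xi-X)}_2^2\le C\sum_ja_j^2+C\sum_{k\ge0}4^{-k}\,|\Phi(\Omega_{2^{k+1}R})|\le C\eta_0^2.$$
Together with \eqref{e:X}, these bounds show that $\Xi$ is a $C\eta_0$-approximant.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:approx}(b)]
Here constants depend on the marked polygon. We use the cutoff from \cite[Lemma 7]{DLS} at scale $R$. Let $r(z)$ be the distance from $z$ to the set of corners and marked points $p$. Away from this set, $\Phi$ extends analytically across $\partial\Omega$. By \eqref{e:corner}, $|\Phi(z)-\Phi(p)|\le C|z-p|^\lambda$ near $p$, and
$$|\Phi'|\le Cr^{\lambda-1},\qquad|\Phi''|\le Cr^{\nu-2}.$$
If $\lambda<1$ we take $\nu=\lambda$. If $\lambda=1$ we can take some $\nu\in(1,2)$, because the leading term of \eqref{e:corner} is linear when $\lambda_p=1$.

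Let $\chi$ be smooth, with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
$$X(z)=\Phi(z)-\sum_p\chi(|z-p|/R)\,(\Phi(z)-\Phi(p)),\qquad\Xi=IX.$$
For small $R$ we have $X(\Gamma_i)\subset S_i$, and \eqref{e:X} holds with $R^\lambda$ in place of $\eta_0$. By Lemma \ref{lem:int}(b), $|\nabla(\Xi-X)|$ is at most $CR^{\lambda-1}$ everywhere, and at most $CRr^{\nu-2}$ where $r>4R$. Hence $|\Xi-X|\le CR^\lambda$, and
$$\norm{\nabla(\Xi-X)}_2^2\le CR^{2\lambda}+CR^2\int_{4R}^{\diam\Omega}r^{2\nu-3}\,dr\le CR^{2\lambda}.$$
So $\Xi$ is a $CR^\lambda$-approximant.
\end{proof}

\end{document}
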